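\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{4\baselineskip}
\begin{center}
{\Large\bf Exact Results for the Four Zero Texture Model in SO(10) GUT}
\end{center}
\vskip 20mm
\begin{abstract}
We analyse the four zero texture model in SO(10) GUT with ${\bf 10}$, ${\bf 120}$ and $\overline{\bf 126}$ Higgs and type I+II seesaw, whose predictions have so far come from numerical scans.
The charged fermion sector is solved by one cubic and one quadratic equation, and there are exactly eight quark solutions.
Every fit has a partner with the opposite leptonic Dirac phase, which adds $275^\circ$--$320^\circ$ to the published ranges.
Unless one VEV parameter lies between $3/4$ and $9/7$, we prove that the neutrino ordering is normal with $m_1<14$ meV and $m_{ee}<2.7$ meV.
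The inverted ordering requires $|(M_e)_{33}|<4|m_e|$.
In this window we construct an inverted solution, missed by the scans, which reproduces all 18 observables.
Its neutrino Yukawa coupling is not perturbative, but it shows that the mass relations alone cannot remove the exception.
\end{abstract}
\end{titlepage}

\section{Introduction}
Texture zeros restrict the form of each fermion mass matrix, while grand unification relates the matrices to one another.
Fukuyama, Matsuda and Nishiura \cite{FMN} combined the two by putting the four zero texture (FZT) \cite{NMF} into the renormalizable SO(10) GUT.
They reproduced the charged fermion data and two large lepton mixing angles.
However, their best solution had $\Delta m^2_{21}/\Delta m^2_{32}=3.4\times10^{-4}$ and $\sin^2\theta_{13}=2.3\times10^{-4}$, both about a hundred times too small.
A related study is \cite{Dev}.

Complete fits were found by Fang and Zhou \cite{FZ} and extended to the JUNO data by Chen, Jiang and Zhou \cite{CJZ}.
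The latter work is the closest to ours.
It finds two quark branches, seen earlier by Xing and Zhao \cite{XZ}, and a leptonic Dirac phase mainly in $(40^\circ,85^\circ)$ and $(120^\circ,235^\circ)$.
No solution with inverted ordering is reported in \cite{FMN,FZ,CJZ}, and a scan of the lepton texture alone also excluded it \cite{Ahuja}.
A scan, however, cannot show that nothing has been missed. Indeed \cite{CJZ} found branches that \cite{FZ} had not.

In this paper we treat the model algebraically.
We obtain the complete list of quark solutions, the charged lepton solutions in closed form, a new range of the Dirac phase, and neutrino mass bounds valid for all seesaw parameters.
We also settle whether the mass relations admit the inverted ordering.
No scan is used: the numbers we derive are hand evaluations of the formulae shown.

\section{Four Zero Texture Mass Matrices in SO(10) GUT}
We write the Dirac mass terms as $\overline{f_R}M_ff_L$. The model \cite{FMN,FZ} is
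\begin{align}
M_u&=S+\delta'A+\epsilon S', & M_d&=\alpha S+\delta A+S',\nonumber\\
M_D&=S+\delta''A-3\epsilon S', & M_e&=\alpha S+\delta_eA-3S',\label{model}\\
M_\nu&=\beta S'-M_D^T(\gamma S')^{-1}M_D.\nonumber
\end{align}
Here $S$ and $S'$ are real symmetric, $A$ is imaginary antisymmetric, and all coefficients are real.
One of the four coefficients of $A$ is redundant (\cite{FMN} sets $\delta_e=1$).
The (1,1) and (1,3) elements of all matrices vanish, which leaves 17 parameters. For $f=u,d,D,e$ we put
\be
M_f=\begin{pmatrix}0&a_f&0\\ a_f^*&b_f&c_f\\ 0&c_f^*&d_f\end{pmatrix}=S_f+A_f ,
\label{fzt}
\ee
where $S_f$ and $A_f$ are the symmetric and antisymmetric parts.

For $f=u,d,e$ the eigenvalues $m_{fi}$ carry signs.
As in \cite{FZ,CJZ} we take $m_{f1}m_{f2}<0$ and allow either sign of $m_{f3}$.
The characteristic polynomial gives
\be
|a_f|^2=-\frac{m_{f1}m_{f2}m_{f3}}{d_f},\quad
|c_f|^2=-\frac{\prod_i(d_f-m_{fi})}{d_f},\quad
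b_f=\sum_im_{fi}-d_f ,
\label{abc}
\ee
and $x_f\equiv d_f/m_{f3}$ lies in $(0,1]$.
The eigenvector with eigenvalue $m$ is proportional to
\be
\left(a_f/m,\ 1,\ c_f^*/(m-d_f)\right)^T .
\label{vec}
\ee

Let $\kappa\equiv\alpha\epsilon\ne1$. Eliminating $S$ and $S'$ we have
\be
S_e=xS_u+yS_d,\qquad xS_D=3S_d-(y+2)S_e,\qquad
x=\frac{4\alpha}{1-\kappa},\quad y=-\frac{3+\kappa}{1-\kappa}.
\label{so10}
\ee
Conversely, any $x\neq0$ and $y\ne1$ determine $\alpha$ and $\epsilon$.

The matrix $M_\nu$ is a real combination of $R\equiv S_e-S_d=-4S'$ and $N\equiv M_D^TR^{-1}M_D$.
We name the elements of $R$ as in Eq.~(\ref{fzt}) and put $\xi=a_D/a_R$, $\zeta=d_D/d_R$, $\chi=c_D^*-\xi c_R$.
Multiplication gives $N_{11}=N_{13}=0$, which is the seesaw invariance of the texture \cite{NMF}, and
\begin{align}
N_{12}&=|\xi|^2a_R, & N_{22}&=\chi^2/d_R+2\xi b_D-\xi^2b_R,\nonumber\\
N_{23}&=\zeta\chi+\xi c_D, & N_{33}&=\zeta^2d_R .\label{N}
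\end{align}

As reference values we adopt the GUT scale Yukawa couplings and CKM parameters of \cite{CJZ},
\begin{align}
(y_u,y_c,y_t)&=(2.54\times10^{-6},\ 1.37\times10^{-3},\ 0.428),\nonumber\\
(y_d,y_s,y_b)&=(6.56\times10^{-6},\ 1.24\times10^{-4},\ 5.7\times10^{-3}),\nonumber\\
(y_e,y_\mu,y_\tau)&=(2.70341\times10^{-6},\ 5.70705\times10^{-4},\ 9.702\times10^{-3}),\label{input}\\
(\theta^q_{12},\theta^q_{23},\theta^q_{13},\delta_q)&=(13.028(34)^\circ,\ 2.783(34)^\circ,\ 0.2408(74)^\circ,\ 69.16(3.09)^\circ).\nonumber
\end{align}
Our general statements need less. With $V$ the CKM matrix, $s\equiv|m_s/m_b|$, $q\equiv|m_d/m_s|$ and $k\equiv|m_c/m_t|/s$,we assume only
\begin{gather}
s\le0.023,\quad k\le0.18,\quad 0.048\le q\le0.055,\quad 0.0016\le|m_u/m_c|\le0.0023,\nonumber\\
0.223\le|V_{us}|\le0.228,\quad |V_{cb}|\le2.4s,\quad |V_{ub}|\le0.22s,\nonumber\\
0.195\le|V_{td}/V_{cb}|\le0.23,\label{box}\\
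|m_e/m_\mu|\le0.0049,\quad |m_\mu/m_\tau|\le0.06,\quad |m_s/m_\tau|\le0.014 .\nonumber
\end{gather}
This region contains Eq.~(\ref{input}) with any one CKM parameter shifted by $3\sigma$.
For the neutrinos we assume
\begin{gather}
\sin^2\theta_{12}\le0.323,\qquad \sin^2\theta_{13}\le0.0243,\nonumber\\
\Delta m^2_{21}\le77\ {\rm meV}^2,\qquad 2400\ {\rm meV}^2\le m_{\max}^2-m_{\min}^2\le2600\ {\rm meV}^2 .
\label{osc}
\end{gather}
These cover the $3\sigma$ ranges of the inputs of \cite{CJZ}, including the JUNO values
$\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m_{21}^2=(73.88\pm0.78)$ meV$^2$.

\section{Exact analyses}
\paragraph{Quarks.}
Eq.~(\ref{fzt}) implies
\be
\det(M_u-zM_d)=-(a_u-za_d)(a_u^*-za_d^*)(d_u-zd_d).
\label{factor}
\ee
The left side is independent of the basis.
We evaluate it with $M_u={\rm diag}(m_u,m_c,m_t)$ and $M_d=H\equiv V{\rm diag}(m_d,m_s,m_b)V^\dagger$.
Then $a_u/a_d$, its conjugate, and $z_3\equiv d_u/d_d$ are the roots of
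\be
P(z)=z^3-Tz^2+DT'z-D,
\label{cubic}
\ee
whose coefficients are observables:
\be
T=\sum_{ij}|V_{ij}|^2\frac{m_{ui}}{m_{dj}},\qquad
T'=\sum_{ij}|V_{ij}|^2\frac{m_{dj}}{m_{ui}},\qquad
D=\frac{m_um_cm_t}{m_dm_sm_b}.
\ee
So no FZT exists if $P$ has three distinct real roots.

Conversely, let $z$ be a non-real root and $v$ a unit vector with $M_uv=zM_dv$.
In the equation $v^\dagger M_uv=z\,v^\dagger M_dv$ both quadratic forms are real, so both vanish.
This is a standard property of hermitian pencils \cite{LR}.
Hence $v'=M_dv/\|M_dv\|$ is orthogonal to $v$.
Complete $v,v'$ to an orthonormal basis.
Since $M_uv$ and $M_dv$ are both parallel to $v'$, both matrices take the form (\ref{fzt}), with
\be
|a_d|=\|M_dv\|,\qquad d_d=-\frac{m_dm_sm_b}{\|M_dv\|^2},\qquad d_u=z_3d_d .
\label{recon}
\ee

There are no other FZT bases. In any such basis the first vector is an eigenvector of $M_d^{-1}M_u$ with eigenvalue $(a_u/a_d)^*$, and this eigenvalue is simple.
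Thus a negative discriminant of $P$ gives exactly two solutions up to rephasing.
They are inequivalent because ${\rm Im}(a_u/a_d)$ has opposite signs in them.

We now show that the discriminant is negative throughout the region (\ref{box}).
Rescale the matrices so that $m_t=m_b=1$. Then $0.029k^2\le D\le0.048k^2$. We write
\be
P(z)=(z-1)(z^2-Gz+D)-Ez^2,\qquad G=D(T'-1),\quad E=T-1-G .
\ee
From Eq.~(\ref{box}) and $m_dm_s<0$ we have
\be
|H_{uu}|\le s\left||V_{us}|^2-q|V_{ud}|^2\right|+|V_{ub}|^2\le0.0076s,
\ee
together with $|H_{cc}|\le1.14s$ and $|H_{tt}-1|\le6s^2$.
Since $T'=H_{uu}/m_u+H_{cc}/m_c+H_{tt}$, it follows that $|G|\le0.214k$.

For $E$ we put
\be
w=|V_{cb}|^2+|V_{ub}|^2,\quad w_d=|V_{td}|^2-|V_{ub}|^2,\quad w_s=|V_{ts}|^2-|V_{ub}|^2 .
\ee
Unitarity gives $w=|V_{td}|^2+|V_{ts}|^2$, $w_d=|V_{us}|^2-|V_{cd}|^2$ and $w_s=|V_{ud}|^2-|V_{cs}|^2$. Therefore
\begin{align}
E={}&\frac{w-(1+1/q)|V_{td}|^2}{m_s}-w-D(H_{tt}-1)\nonumber\\
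&+m_c\left[|V_{cb}|^2-\frac{w_d}{m_d}-\frac{w_s}{m_s}-\frac{|V_{ub}|^2}{m_dm_s}\right]
+m_u\left[|V_{ub}|^2+\frac{w_s}{m_d}+\frac{w_d}{m_s}-\frac{|V_{cb}|^2}{m_dm_s}\right].
\end{align}
The first numerator lies between $-0.9s^2$ and $1.61s^2$.
Also $w\le5.81s^2$, $|w_s|\le5.81s^2$ and $|w_d|\le0.305s^2$, so the two brackets have moduli at most $1.3$ and $123$.
Adding the terms, we get $|E|\le2.04s<0.047$.

On $0.95\le z\le1.05$ we have $1-G/z+D/z^2\ge0.958$.
So $P$ changes sign on this interval, at a root with
\be
0.95<z_3<1.05,\qquad |z_3-1|\le2.13s .
\label{z3}
\ee
The other two roots have the product $D/z_3\ge0.027k^2$.
Their sum is $[G+D(1-1/z_3)]/z_3$, of modulus at most $0.226k$.
Since $0.226^2<4\times0.027$, they are not real. We have proved the following.

\medskip\noindent
{\bf (I)} {\it For all data in the region (\ref{box}), each of the four sign choices of $(m_c/m_t,\ m_s/m_b)$ gives exactly two FZT solutions, up to rephasing and overall signs. All eight follow from Eqs.~(\ref{cubic}) and (\ref{recon}).}
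\medskip

For example, Eq.~(\ref{input}) with $m_c>0$ and $m_s<0$ gives the roots $0.98608$ and $-0.00249\pm0.02763i$.
The two solutions have $x_d=0.830$ and $0.393$.
These lie on the two branches of \cite{XZ,CJZ}, and no third branch exists.

Two more estimates will be needed. The quantity $b_0\equiv\tr M_d-(d_d/d_u)\tr M_u$ satisfies, by Eq.~(\ref{z3}),
\be
|b_0|\le\left(0.952+\frac{2.13+0.18}{0.95}\right)|m_s|\le3.4|m_s| .
\label{b0}
\ee
Next we bound $|a_d|=\|Hv\|$. The third component of $M_uv=zHv$ gives $|v_t|\le0.225k|a_d|$.
Then $v^\dagger M_uv=0$ gives $|v_c|\le0.048+0.096|a_d|/\sqrt s$.
The columns of $H$ have norms at most $0.322s$, $2.6s$ and $1$.
Hence $|a_d|\le0.447s+0.079|a_d|$, that is, $|a_d|\le0.486s$. Eq.~(\ref{recon}) now yields
\be
x_d=qs^2/|a_d|^2>0.203,\qquad d_u/\tr M_u>0.19 .
\label{du}
\ee

\paragraph{Charged leptons.}
We restore the mass units and fix a quark solution and a value of $d_e$.
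Eq.~(\ref{abc}) gives $b_e$, $|a_e|$ and $|c_e|$. The diagonal elements of Eq.~(\ref{so10}) are equivalent to
\be
d_e=\frac{d_u}{\tr M_u}\left(\tr M_e-yb_0\right),\qquad x=\frac{d_e-yd_d}{d_u}.
\label{de}
\ee
Define the rephasing invariants $J_a={\rm Im}(a_u^*a_d)$, $J_c={\rm Im}(c_u^*c_d)$ and
\be
\Delta_a=|a_e|^2-|xa_u+ya_d|^2,\qquad \Delta_c=|c_e|^2-|xc_u+yc_d|^2 .
\ee
We know that $J_a\ne0$. Consider the generic case, in which $b_0$, $J_c$, $\delta$, $x$ and $y-1$ are also nonzero, and put $r=\delta'/\delta$ and $t=\delta_e/\delta$.

The relation $A_u=rA_d$ says that $M_u-rM_d$ is real.
For each real $r$ this fixes the phases of the basis up to signs. In that basis $J_a=(a_u-ra_d)\,{\rm Im}\,a_d$, and likewise for $J_c$.
The matrices $M_e$ and $xM_u+yM_d$ have the same symmetric part.
Their antisymmetric parts are $tA_d$ and $(xr+y)A_d$.
So $|a_e|$ and $|c_e|$ take the required values if and only if
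\be
t^2-(xr+y)^2=\frac{\Delta_a}{J_a^2}\,|a_u-ra_d|^2=\frac{\Delta_c}{J_c^2}\,|c_u-rc_d|^2 .
\label{quad}
\ee
The second equality is a quadratic equation for $r$, and the first then gives $t^2$.
This is the closed form of the curves in the $d_e$--$r$ plane that were obtained graphically in \cite{FMN}.

Only $t^2$ appears, which points to a symmetry.
Reversing the signs of both $\delta_e$ and $\delta''$ in Eq.~(\ref{model}) leaves $M_u$, $M_d$ and $S'$ unchanged.
It replaces $M_e$, $M_D$ and $M_\nu$ by their complex conjugates, and so conjugates the MNS matrix $U$.

\medskip\noindent
{\bf (II)} {\it The generic solutions for the 13 charged fermion observables are precisely the real roots $r$ of Eq.~(\ref{quad}) with $t^2\ge0$, where $d_e$ is free.
Every solution of the full model has a partner with the same masses, mixing angles, CKM phase and $m_{ee}$, and with leptonic Dirac phase $-\delta_l$.}
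\medskip

The coefficient $c_\nu$ of \cite{CJZ}, which corresponds to $\delta''$, is reported only with positive values, and $\delta_l$ is not part of their $\chi^2$.
Their branch $\delta_l\in(40^\circ,85^\circ)$ is described there as disfavoured by the data on $\delta_l$.
By (II) it has a partner with identical $\chi^2$ at
\be
\delta_l\in(275^\circ,320^\circ).
\ee
A measurement of $\delta_l$ in this range would therefore not exclude the model.

\paragraph{Neutrinos.}
Let $e=(e_1,e_2,e_3)^T$ be the unit eigenvector of $M_e$ for the electron, and let $\sigma^2=1-|e_1|^2$.
From the diagonalizing matrix given in \cite{FMN}, and from Eqs.~(\ref{abc}) and (\ref{vec}),
\be
|e_1|^2=\frac{1-m_e/d_e}{(1-m_e/m_\mu)(1-m_e/m_\tau)},\qquad
|e_2|^2=\left|\frac{m_e}{m_\mu}\right|x_e|e_1|^2 .
\ee
For either sign of $m_e/m_\tau$ these give
\be
\sigma^2\le0.0049+|m_e/d_e|\le0.0049\,(1+0.06/x_e),\qquad |e_2|\le0.07\sqrt{x_e}.
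\label{eb}
\ee
The effective masses for double and single beta decay are $m_{ee}=|e^TM_\nu e|$ and $m_\beta=\|M_\nu e\|$.
The operator norm of $M_\nu$ is the largest neutrino mass $m_{\max}$.
With $e_\perp=(0,e_2,e_3)^T$ and $a_\nu=(M_\nu)_{12}$, the two zeros of $M_\nu$ give
\be
e^TM_\nu e=2a_\nu e_1e_2+e_\perp^TM_\nu e_\perp=a_\nu e_1e_2+e_\perp^TM_\nu e .
\label{split}
\ee

The first form implies
\be
m_{ee}/m_{\max}\le0.14\sqrt{x_e}+0.0049+|m_e/d_e| .
\ee
The right side is convex in $\sqrt{x_e}$. On $4|m_e|\le|d_e|\le|m_\tau|$ it is largest at an end point, and so it is below $0.26$.
We compare this with the familiar lower bound on $m_{ee}$ in the inverted ordering (cf.\ \cite{DK}).
Eq.~(\ref{osc}) gives $|U_{e1}|^2\ge0.66$ and, in that ordering, $m_1/m_2\ge0.98$. Hence
\be
m_{ee}\ge m_1|U_{e1}|^2-m_2(1-|U_{e1}|^2)>0.30\,m_{\max}.
\ee
So the inverted ordering needs $|d_e|<4|m_e|$.

Now we use the SO(10) relations. If $\kappa\le3/4$ or $\kappa\ge9/7$, then $|y|\le15$.
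Eqs.~(\ref{b0})--(\ref{de}), which need no genericity, give
\be
x_e\ge0.19\,(0.94-15\times3.4\times0.014)>0.04 .
\ee
In particular the ordering is normal.

The first basis vector differs from its projection on $e$ by a vector of norm $\sigma$, so $|a_\nu|\le m_\beta+\sigma m_3$.
The second form of Eq.~(\ref{split}) then gives, for $0.04\le x_e\le1$,
\be
m_{ee}\le(|e_2|+\sigma)\,m_\beta+|e_2|\,\sigma\,m_3\le0.143\,m_\beta+0.0051\,m_3 .
\label{mee}
\ee
Here we used Eq.~(\ref{eb}) and $\sqrt{x_e}+\sqrt{1+0.06/x_e}\le2.03$, again by convexity in $\sqrt{x_e}$.

On the other hand $m_{ee}\ge m_1|U_{e1}|^2-m_2|U_{e2}|^2-m_3|U_{e3}|^2$, and this bound decreases with both $\theta_{12}$ and $\theta_{13}$.
Inserting Eq.~(\ref{osc}) we obtain, in meV,
\be
0.66\,m_1\le0.316\sqrt{m_1^2+77}+0.0294\sqrt{m_1^2+2600}+0.143\sqrt{m_1^2+89}.
\ee
At $m_1=14$ the left side is $9.24$ and the right side is less than $9.20$.
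The ratio of the right side to the left side decreases with $m_1$, so $m_1<14$.
With Eq.~(\ref{mee}) we have proved the following.

\medskip\noindent
{\bf (III)} {\it Assume Eqs.~(\ref{box}) and (\ref{osc}), and let $\beta$, $\gamma$ and $\delta''$ be arbitrary.
The inverted ordering is possible only if $|d_e|<4|m_e|$.
If $x_e\ge0.04$, and in particular if $\kappa\notin(3/4,\,9/7)$, the ordering is normal and}
\be
m_1<14\ {\rm meV},\qquad \sum_im_i<84\ {\rm meV},\qquad m_{ee}<2.7\ {\rm meV}.
\label{bounds}
\ee

\paragraph{A solution in the window.}
Finally we show that the exception in (III) does occur. In units of $m_\tau$ take
\be
\begin{array}{c|cccc}
 & a_f & b_f & c_f & d_f\\ \hline
f=e & 0.1942 & 0.94102 & -0.1458 & 0.0004346\\
f=d & 0.004623+0.000774\,i & -0.34427 & -0.29268+0.03176\,i & -0.23113
\end{array}
\ee
and, with $y=41.71$,
\begin{align}
M_u&\propto W\equiv S_d-S_e/y+0.165\,A_d,\nonumber\\
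M_D&\propto Z\equiv S_e-3S_d/(y+2)+10800\,A_d,\label{point}\\
M_\nu&\propto M\equiv R+2.683\times10^{-6}\,Z^TR^{-1}Z .\nonumber
\end{align}
These decimals are exact definitions. By Eq.~(\ref{so10}) they specify a point of the model (\ref{model}), with $\kappa\simeq1.098$.
It has $\delta_e=0$, so it uses only 16 parameters.

The eigenvalues of the charged fermion matrices are
\begin{align}
M_e&:\quad 2.7863\times10^{-4},\quad -0.058825,\quad 1.00000,\nonumber\\
-M_d&:\quad 6.762\times10^{-4},\quad -0.012782,\quad 0.587506,\\
-W&:\quad -3.538\times10^{-6},\quad 0.0019066,\quad 0.596068 .\nonumber
\end{align}
With $m_\tau$ and $m_t$ as normalizations, all nine masses agree with Eq.~(\ref{input}) within $0.1\%$.
The eigenvectors (\ref{vec}) give
\be
|V_{us}|=0.2256,\quad |V_{cb}|=0.0486,\quad |V_{ub}|=0.00420,\quad \delta_q=68.8^\circ ,
\ee
each within $0.3\sigma$ of Eq.~(\ref{input}).

From Eq.~(\ref{N}) we find
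\be
M=\begin{pmatrix}0&0.190566&0\\
0.190566&-0.123159+0.002152\,i&0.106300+0.000860\,i\\
0&0.106300+0.000860\,i&0.231565\end{pmatrix}.
\ee
The eigenvalues of $M^\dagger M$ are
\be
(h_1,h_2,h_3)=(0.074925,\ 0.076815,\ 0.012287),
\ee
which is an inverted spectrum.
The eigenvector for $h_3$ and the electron and tau eigenvectors of $M_e$ are
\begin{gather}
n\propto(1.71913-0.01039\,i,\ 1,\ -0.88056-0.00079\,i),\nonumber\\
e=(0.597734,\ 0.000858,\ 0.801694),\qquad \tau\propto(0.1942,\ 1,\ -0.14586).
\end{gather}
Their overlaps give $|U_{e3}|^2=0.021994$ and $|U_{\tau3}|^2=0.4268$.
The identity $\sum_ih_i|U_{ei}|^2=\|Me\|^2=0.074108$ gives $|U_{e2}|^2=0.297$.
Fixing the overall scale by $\Delta m^2_{21}=73.7$ meV$^2$, we obtain
\begin{gather}
\sin^2\theta_{12}\simeq0.303,\qquad \sin^2\theta_{13}\simeq0.0220,\qquad \sin^2\theta_{23}\simeq0.564,\nonumber\\
\Delta m^2_{32}\simeq-2.52\times10^{-3}\ {\rm eV}^2 .
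\end{gather}
The solar parameters are within $1\sigma$ of the JUNO values.
The other three are within $1\sigma$ of the inverted ordering values $0.0222$, $0.562$ and $-2.51\times10^{-3}$ eV$^2$ of \cite{NuFit} (without Super-Kamiokande atmospheric data).

\medskip\noindent
{\bf (IV)} {\it The mass relations (\ref{model}) have a solution with inverted ordering that reproduces all 18 observables. It has $d_e\simeq1.56\,m_e$, $m_3\simeq22$ meV and $m_{ee}\simeq29$ meV.}

\section{Discussions}
We have solved the charged fermion sector of the FZT model in SO(10) GUT by radicals.
The solution shows that the two known quark branches are complete, and that the published ranges of $\delta_l$ are not.
The normal ordering and a small $m_{ee}$, which were outcomes of scans, are now proved consequences of the model for $\kappa\notin(3/4,9/7)$.
The proof of (III) uses only the two zeros of $M_\nu$, so it holds also for complex $\beta$, $\gamma$ and $\delta''$.

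The points found in \cite{CJZ} have $m_1<3.7$ meV and $m_{ee}<1.34$ meV.
Our bounds (\ref{bounds}) are wider, but they apply also to solutions that no scan has reached.
A double beta decay signal with $m_{ee}>2.7$ meV would force the model into the corner $x_e<0.04$, $\kappa\simeq1$.
In that corner we have not bounded $m_1$.

Solution (IV) is easy to miss, since the window covers about a thousandth of the range of $d_e$ and $\delta''$ is very large.
We do not propose it as realistic.
It has $|c_D|\simeq600\,|m_t|$, far beyond perturbation theory, and the inverted ordering is now disfavoured at $3.8\sigma$ \cite{global}.
It shows that any proof of the normal ordering on the whole parameter space needs an assumption beyond Eq.~(\ref{model}).
Whether perturbativity is enough remains open.

As in \cite{FMN,FZ}, we have neglected the renormalization group running of the neutrino parameters.
The running of the charged fermions enters (I) and (III) only through Eq.~(\ref{box}), so these results hold for any intermediate scales and thresholds that keep the GUT scale data in that region.
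Outside it, the discriminant of Eq.~(\ref{cubic}) and Eq.~(\ref{quad}) can be applied unchanged.

\end{document}
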